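\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title[Direct Proofs of Bounded Expansion]{Direct Proofs of Bounded Expansion for\\ Random Graphs and Non-Repetitively Colourable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v{s}et\v{r}il, Ossona de Mendez and Wood proved that the random graph $G(n,d/n)$ asymptotically almost surely lies in a class with bounded expansion. They also proved that graphs with bounded non-repetitive chromatic number form such a class, and that this parameter is strongly topological.

We give short, self-contained proofs of these theorems, working directly with shallow minors. For random graphs the proof is one union bound over rooted forests. For non-repetitive colourings it is a pigeonhole argument, which shows that every depth-$r$ minor of a non-repetitively $k$-colourable graph has edge density at most $2(r+1)(k+1)^{2r+1}$. The exponent is best possible.
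\end{abstract}

\keywords{bounded expansion, shallow minor, random graph, non-repetitive colouring, subdivision}
\subjclass{05C15 (graph colouring), 05C80 (random graphs), 05C83 (graph minors)}

\maketitle

\section{Introduction}

How does one show that a graph class has bounded expansion? The definition asks for a bound on the density of shallow minors. The usual approach is to replace this by an equivalent condition. Most often one uses the theorem of Dvo\v{r}\'ak \cite{Dvorak} that it is enough to bound the density of shallow \emph{topological} minors.

Ne\v{s}et\v{r}il, Ossona de Mendez and Wood \cite{NOW} derived two further characterisations from Dvo\v{r}\'ak's theorem, and each leads to one of the two principal results of their paper. The characterisation by dense parts gives the theorem on random graphs that is singled out in their abstract. The characterisation by topological parameters is applied to non-repetitive colourings, in what they call the main result of their last section. We reprove both results in full, using none of these characterisations:

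\begin{itemize}
\item For every $d>0$, the random graph $G(n,d/n)$ asymptotically almost surely lies in a fixed class with bounded expansion \cite[Theorem~4.4]{NOW}; see Theorem~\ref{thm:random}. The proof needs only the union bound and elementary estimates of the exponential function.
\item Graphs with bounded non-repetitive chromatic number $\pi$ have bounded expansion \cite[Theorem~9.11]{NOW}, and $\pi$ is strongly topological \cite[Theorem~9.10]{NOW}; see Theorems~\ref{thm:nonrep} and~\ref{thm:topological}. In \cite{NOW} the first statement is deduced from the second. Reversing this order shortens both proofs and improves both bounds.
\end{itemize}

No outside result is used in any proof below. The other examples in \cite{NOW}, which concern crossings, queues and stacks, are derived there in a few lines from earlier theorems, and we do not revisit them.

\section{Shallow Minors and Rooted Forests}

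Graphs are finite and simple. A graph $G$ has $|G|$ vertices and $\|G\|$ edges. A forest is \emph{rooted} if each component has a distinguished vertex, its \emph{root}. The \emph{depth} of a vertex is its distance from the root of its component. The \emph{depth} of the forest is the greatest depth of a vertex.

A graph $H$ is a \emph{depth-$r$ minor} of $G$ if $G$ contains pairwise disjoint rooted trees $T_v$ of depth at most $r$, one for each $v\in V(H)$, such that some edge of $G$ joins $T_v$ and $T_w$ whenever $vw\in E(H)$. This agrees with the definition by contracting subgraphs of radius at most $r$, as one sees by taking breadth-first spanning trees. Let $\nabla_r(G)$ be the maximum of $\|H\|/|H|$ over the non-empty depth-$r$ minors $H$ of $G$. A class $\mathcal C$ has \emph{bounded expansion} if there is a function $f$, called an \emph{expansion function}, with $\nabla_r(G)\leq f(r)$ for all $G\in\mathcal C$ and all integers $r\geq0$.

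\section{Random Graphs}

Fix $d>0$. Let $n\geq d$ and $p:=d/n$. The random graph $G(n,p)$ contains each edge of $K_n$ independently with probability $p$.

The proof in \cite{NOW}, which adapts an argument of Fox and Sudakov \cite{FS}, shows that small subgraphs are very sparse and that few vertices have large degree. It then applies the characterisation by dense parts. The simplest earlier proof that we know is by Dreier, Kuinke, Le Xuan and Rossmanith \cite{DKLR}. They bound the probability that two vertices are joined by a short path, compare systems of disjoint paths with independent coin tosses, apply a Chernoff bound, and sum over the sets of branch vertices. This controls shallow topological minors, and Dvo\v{r}\'ak's theorem is then needed to reach shallow minors.

We also use a union bound, but we take it over the whole forest that is contracted. The comparison, the Chernoff bound and Dvo\v{r}\'ak's theorem all become unnecessary. The reason is that trees of bounded depth are rare enough to absorb any constant factor per vertex.

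Put $x:=\ee^{d+2}$, and give each rooted forest $F\subseteq K_n$ the \emph{weight}
\[
w(F):=x^{|F|}\,p^{\|F\|}.
\]
Define $t_0:=x$ and $t_{r+1}:=x\,\ee^{dt_r}$. These numbers do not depend on $n$. The recurrence is the classical one for counting labelled trees by height \cite{Riordan}.

\begin{lemma}\label{lem:forests}
The rooted forests in $K_n$ with $k$ components and depth at most $r$ have total weight at most $(nt_r)^k/k!$.
\end{lemma}

\begin{proof}
There are at most $n^k/k!$ sets of roots, and weight is multiplicative over components. So it suffices to show that the trees of depth at most $r$ with a given root have total weight at most $t_r$. This is clear for $r=0$. A tree of depth at most $r+1$ is specified by saying, for each vertex $u$, whether $u$ is a child of the root, and if so, which tree of depth at most $r$ hangs from $u$. By induction, the total weight of such trees is at most $x(1+pt_r)^n\leq x\,\ee^{dt_r}=t_{r+1}$.
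\end{proof}

\begin{theorem}\label{thm:random}
For every $d>0$ there is a class $\mathcal R_d$ with bounded expansion that contains $G(n,d/n)$ with probability at least $1-1/n$, for every $n\geq d$.
\end{theorem}

\begin{proof}
Let $f(r):=\lceil\log_2t_r\rceil+r+1$, and let $\mathcal R_d$ consist of the graphs $G$ with $\nabla_r(G)\leq f(r)$ for all $r$. If $G\notin\mathcal R_d$ then, for some $r\geq0$ and $k\geq1$, the graph $G$ contains a rooted forest $F$ with $k$ components and depth at most $r$, together with $m:=f(r)k+1$ further edges between vertices of $F$.

For a given $F$ with $N$ vertices, the probability of this in $G(n,p)$ is at most
\[
p^{\|F\|}\,\frac{(pN^2/2)^m}{m!}
=\frac{p^{\|F\|}}{2^m}\cdot\frac{(dN)^m}{m!}\Bigl(\frac Nn\Bigr)^{m}
\leq\frac{p^{\|F\|}}{2^m}\,\ee^{dN}\Bigl(\frac Nn\Bigr)^{k+1}
\leq\frac{k!\,w(F)}{2^m\,n^{k+1}}.
\]
The first inequality uses $N\leq n$ and $m\geq k+1$. The second uses $N^k\leq k!\,\ee^N$ and $N\leq\ee^N$. By Lemma~\ref{lem:forests}, the sum over $F$ is at most
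\[
\frac{t_r^k}{2^m\,n}\leq\frac{2^{-(r+1)k-1}}{n}\leq\frac{2^{-r-k-1}}{n}.
\]
Summing over $r\geq0$ and $k\geq1$ gives $1/n$.
\end{proof}

\subsection{An Exponential Expansion Function}

Theorem~\ref{thm:random} contains the full statement from \cite{NOW}, which specifies no expansion function. The function obtained above grows like a tower, whereas \cite{DKLR} combined with Dvo\v{r}\'ak's theorem gives $2^{O(r^3)}$ for fixed $d$. A somewhat longer direct argument, using the standard breadth-first exploration of a random graph, gives $2^{O(r)}$. Nothing else in the paper depends on it.

\begin{proposition}
Let $a:=1+2d$ and $g(r):=2+2^{r+3}d\,a^{2r}$. With probability at least $1-1/n$, the graph $G=G(n,d/n)$ satisfies $\nabla_r(G)\leq g(r)$ for all $r\geq0$.
\end{proposition}

\begin{proof}
Fix $r$ and a set $S$ of $k\geq1$ vertices. Let $B_i$ be the set of vertices at distance at most $i$ from $S$. Put $N:=|B_r|$ and $X:=\|G[B_r]\|-(N-k)$. Every forest in $G$ of depth at most $r$ with root set $S$ extends to a spanning forest of $G[B_r]$ with $k$ components, and this omits exactly $X$ edges of $G[B_r]$. So every depth-$r$ minor whose trees have root set $S$ has at most $X$ edges.

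Given $B_0,\dots,B_i$, the vertices outside $B_i$ enter $B_{i+1}$ independently, each with probability at most $p|B_i|$. For $\theta\in[0,1]$ we have $\ee^\theta\leq1+2\theta$, and so
\[
\Ex\bigl[\ee^{\theta|B_{i+1}|}\bigm|B_0,\dots,B_i\bigr]\leq\ee^{\theta|B_i|}(1+2\theta p|B_i|)^n\leq\ee^{a\theta|B_i|}.
\]
By induction $\Ex[\ee^{N/a^r}]\leq\ee^k$. Applying $z\leq\ee^{z-1}$ to $z=N/(4ka^r)$ now gives $\Ex[N^{4k}]\leq(4ka^r)^{4k}\ee^{-3k}$.

Number the vertices. Form a forest $F$ on $B_r$ by joining each vertex of $B_i\setminus B_{i-1}$ to its first neighbour in $B_{i-1}$, for $1\leq i\leq r$. Then $X$ counts the edges of $G[B_r]$ outside $F$. Prescribing $F$ amounts to requiring that its edges are present and that certain other pairs are non-edges. Hence, given $F$, the pairs outside $E(F)$ are edges independently, each with probability $0$ or $p$. Therefore
\[
\Ex\bigl[X(X-1)\cdots(X-2k+1)\bigr]\leq\Ex\bigl[(pN^2/2)^{2k}\bigr]\leq\Bigl(\frac{8d\,a^{2r}k^2}{n}\Bigr)^{2k}\ee^{-3k}.
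\]
If $X>g(r)k$ then each of the $2k$ factors on the left exceeds $2^{r+3}d\,a^{2r}k$. By Markov's inequality, this has probability at most $4^{-rk}\ee^{-3k}(k/n)^{2k}$. There are at most $(\ee n/k)^k$ choices for $S$, so the total probability of failure is at most
\[
\sum_{r\geq0}\sum_{k=1}^n4^{-rk}\ee^{-2k}\Bigl(\frac kn\Bigr)^k\leq\frac{4}{3n}\sum_{k\geq1}k\,\ee^{-2k}<\frac1n.\qedhere
\]
\end{proof}

\section{Non-Repetitive Colourings}

A path $(v_1,\dots,v_{2s})$ in a vertex-coloured graph is \emph{repetitive} if $v_i$ and $v_{s+i}$ have the same colour for $1\leq i\leq s$. A colouring with no repetitive path is \emph{non-repetitive}, and $\pi(G)$ is the least number of colours in such a colouring of $G$. The notion is due to Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR}; see Wood \cite{Wood} for a survey.

The proof in \cite{NOW} that bounded $\pi$ implies bounded expansion first bounds $\pi(G)$ in terms of $\pi$ of the $1$-subdivision of $G$. This is done for forests using a lemma of Ne\v{s}et\v{r}il and Raspaud \cite{NR}, then for graphs of bounded acyclic chromatic number, and finally for all graphs by constructing an acyclic colouring. The resulting doubly exponential bound is iterated within the characterisation by topological parameters, which rests on Dvo\v{r}\'ak's theorem. The survey \cite{Wood} goes through the same characterisation, and we know of no other proof.

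We do not colour the minor at all. We sort its edges by the colours along the paths that represent them, and find a repetitive path running through four edges of one kind. Such a zigzag is used for subdivided complete graphs in \cite[Lemma~9.12]{NOW}, and edges of a minor are sorted by root-to-root paths for queue layouts in \cite[Theorem~7.7]{NOW}. The new step is an extremal choice that makes the zigzag work when the paths overlap.

Fix a non-repetitive $k$-colouring of a graph $G$. Let $H$ be a bipartite depth-$r$ minor of $G$, with parts $A$ and $B$ and trees $T_v$. For each edge $e=ab$ of $H$, with $a\in A$ and $b\in B$, fix an edge of $G$ between $T_a$ and $T_b$. Together with the two trees, it determines a path $(e_0,e_1,\dots)$ from the root of $T_a$ to the root of $T_b$. Call this path the \emph{route} of $e$. The \emph{type} of $e$ is the ordered pair of colour sequences on the parts of its route in $T_a$ and in $T_b$.

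\begin{lemma}\label{lem:type}
If all the edges of a subgraph $J$ of $H$ have the same type, then $\|J\|\leq(r+1)|J|$.
\end{lemma}

\begin{proof}
Suppose not. After repeatedly deleting vertices of degree at most $r+1$, we may assume that $J$ is non-empty and has minimum degree at least $r+2$. All edges considered below are in $J$. Since they have one type, there are numbers $\ell$ and $L$ such that every route has its vertices of index $0,\dots,\ell$ in its first tree and those of index $\ell+1,\dots,L$ in its second. Here $L-\ell\leq r+1$.

The routes of two distinct edges meet as follows.
\begin{itemize}
\item If the edges have a common end in $A$, their routes share exactly the vertices of index $0,\dots,i$, for some $i\leq\ell$. Say the edges \emph{split at} $i$.
\item If the edges have a common end in $B$, their routes share exactly the vertices of index $j,\dots,L$, for some $j>\ell$. Say the edges \emph{merge at} $j$, and call $j$ a \emph{merging index} of each of them.
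\item Otherwise their routes are disjoint.
\end{itemize}

Every edge has a merging index, and at most $r+1$ values are possible. So at each vertex of $J$ in $A$, some two edges have a merging index in common. Among all pairs of distinct edges $e,f$ with a common end in $A$ and a common merging index, choose one that splits at the largest possible index $i$. Let $j$ be a common merging index of $e$ and $f$; note that $j>i$. Let $e'$ merge with $e$ at $j$, and let $f'$ merge with $f$ at $j$. Since $e'_j=e_j$, $e_i=f_i$ and $f_j=f'_j$, the sequence
\[
\bigl(\underbrace{e'_i,\dots,e'_{j-1},\ e_j,\dots,e_{i+1}},\ \underbrace{f_i,\dots,f_{j-1},\ f'_j,\dots,f'_{i+1}}\bigr)
\]
is a walk in $G$. Its two halves have the same indices, and hence the same colours.

It remains to check that its four segments are pairwise disjoint. Consecutive segments are disjoint by the definitions of splitting and merging. The edges $e'$ and $f$ have no common end, and neither do $e$ and $f'$. Finally, $e'$ and $f'$ have different ends in $B$, and $j$ is a merging index of both. If they have a common end in $A$, then by the choice of $e$ and $f$ they split at an index at most $i$. In either case the last segment avoids the route of $e'$. Thus the walk is a repetitive path, which is a contradiction.
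\end{proof}

\begin{theorem}\label{thm:nonrep}
For every $k$, the class $\{G:\pi(G)\leq k\}$ has bounded expansion. In particular, if $\pi(G)\leq k$ then for all $r\geq0$,
\[
\nabla_r(G)\leq2(r+1)(k+1)^{2r+1}.
\]
\end{theorem}

\begin{proof}
Every depth-$r$ minor of $G$ has a spanning bipartite subgraph $H$ with at least half of its edges. For each type $\tau$, let $H_\tau$ consist of the edges of $H$ of type $\tau$ and their ends. A type is a pair of sequences, each of at most $r+1$ colours. For edges at a given vertex $v$, one entry is fixed, namely the colour of the root of $T_v$. So $v$ lies in at most $(k+1)^{2r+1}$ of the graphs $H_\tau$. By Lemma~\ref{lem:type},
\[
\|H\|\leq(r+1)\sum_\tau|H_\tau|\leq(r+1)(k+1)^{2r+1}|H|.\qedhere
\]
\end{proof}

The exponent $2r+1$ cannot be lowered for any $r$. For $r=0$ consider $K_k$. For $r\geq1$ and $k\geq9$, let $n=\lfloor k/9\rfloor^{2r+1}$ and subdivide each edge of $K_n$ exactly $2r$ times. The resulting graph has $\nabla_r\geq(n-1)/2$, and it has $\pi\leq k$ by \cite[Theorem~9.16]{NOW}.

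\subsection{Subdivisions}

A \emph{$(\leq t)$-subdivision} of $G$ is obtained by replacing each edge by a path with at most $t$ new internal vertices, called \emph{division vertices}. A graph parameter $\alpha$ is \emph{strongly topological} if each of $\alpha(G)$ and $\alpha(H)$ is bounded by a fixed function of the other, whenever $H$ is a $(\leq1)$-subdivision of $G$.

We now show that $\pi$ has this property. Two ideas come from \cite[Lemmas~9.4 and~9.6]{NOW}: recording the colour patterns around a vertex, and extending a repetitive path by one edge. Vertex colourings that determine the colours of the edges go back to Alon and Marshall \cite{AM} and Ne\v{s}et\v{r}il and Raspaud \cite{NR}. Here we also record whether a pattern occurs once or more than once. With this change, and with Theorem~\ref{thm:nonrep} in hand, neither forests nor acyclic colourings are needed.

\begin{lemma}\label{lem:subdiv}
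Let $H$ be a $(\leq t)$-subdivision of $G$ with $\pi(H)\leq k$. Then
\[
\pi(G)\leq3^M(1+M3^M)^D,
\]
where $D:=4(t+1)(k+1)^{2t+1}$ and $M:=(k(D+1)+1)^{t+2}$.
\end{lemma}

\begin{proof}
Every non-empty subgraph of $G$ is a depth-$t$ minor of $H$, so by Theorem~\ref{thm:nonrep} it has a vertex of degree at most $D$. Hence $G$ has an orientation with outdegrees at most $D$, and a proper $(D+1)$-colouring. Extend this colouring arbitrarily to $H$, and take its product with a non-repetitive $k$-colouring of $H$. The result is a non-repetitive colouring $c$ of $H$, with at most $k(D+1)$ colours, that is proper on $G$.

For adjacent vertices $v,w$ of $G$, let $W(v,w)$ be the word of colours on the corresponding path of $H$, read from $v$ to $w$ and including both ends. Thus $W(w,v)$ is the reverse of $W(v,w)$, and at most $M$ words occur. The following observation is used twice.

\begin{enumerate}
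\item[(a)] There is no path $(v_1,\dots,v_{2s})$ in $G$ with a neighbour $v_{2s+1}\neq v_{2s-1}$ of $v_{2s}$ such that $W(v_i,v_{i+1})=W(v_{s+i},v_{s+i+1})$ for $1\leq i\leq s$.
\end{enumerate}
Indeed, the $2s$ edges $v_iv_{i+1}$ would be distinct. Following them in $H$, and omitting the final vertex $v_{2s+1}$, would give a repetitive path.

Let the \emph{profile} $\phi(v)$ of a vertex $v$ of $G$ record, for each word, whether it equals $W(v,w)$ for no neighbour $w$, for exactly one, or for at least two. There are at most $3^M$ profiles.

\begin{enumerate}
\item[(b)] If $u$ and $w$ are neighbours of $v$ in $G$ and $\phi(u)=\phi(w)$, then $W(u,v)=W(w,v)$.
\end{enumerate}
Suppose the two words differ. Since $\phi(u)=\phi(w)$, there are neighbours $y$ of $u$ and $z$ of $w$ with $W(u,y)=W(w,v)$ and $W(w,z)=W(u,v)$. Neither $y$ nor $z$ is $v$. Also $y\neq w$, since $c(y)=c(v)\neq c(w)$. So the path $(y,u,v,w)$ and the vertex $z$ contradict (a). This proves (b).

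Now colour each vertex $v$ of $G$ by
\[
q(v):=\Bigl(\phi(v),\ \bigl\{(\phi(w),W(v,w)):w\text{ is an out-neighbour of }v\bigr\}\Bigr).
\]
This uses at most $3^M(1+M3^M)^D$ colours. It is a proper colouring, since the profile of a non-isolated vertex $v$ determines $c(v)$.

\begin{enumerate}
\item[(c)] If $vw$ and $v'w'$ are edges of $G$ with $q(v)=q(v')$ and $q(w)=q(w')$, then $W(v,w)=W(v',w')$.
\end{enumerate}
By symmetry we may assume that $w$ is an out-neighbour of $v$. Then $v'$ has a neighbour $z$ with $\phi(z)=\phi(w)=\phi(w')$ and $W(v',z)=W(v,w)$. By (b), $W(v',z)=W(v',w')$. This proves (c).

Suppose that $(v_1,\dots,v_{2s})$ is a repetitive path under $q$. Then $s\geq2$, and (c) gives $W(v_i,v_{i+1})=W(v_{s+i},v_{s+i+1})$ for $1\leq i<s$. In particular, $W(v_s,v_{s-1})=W(v_{2s},v_{2s-1})$. The words $W(v_s,v_{s-1})$ and $W(v_s,v_{s+1})$, which may be equal, occur on two distinct edges at $v_s$. Since $\phi(v_{2s})=\phi(v_s)$, it follows that $v_{2s}$ has a neighbour $v_{2s+1}\neq v_{2s-1}$ with $W(v_{2s},v_{2s+1})=W(v_s,v_{s+1})$. This contradicts (a). Hence $q$ is non-repetitive.
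\end{proof}

For fixed $t$, this bound is singly exponential in a polynomial in $k$. The bound in \cite[Lemma~9.8]{NOW} is doubly exponential already for $t=1$.

\begin{theorem}\label{thm:topological}
The non-repetitive chromatic number is a strongly topological parameter.
\end{theorem}

\begin{proof}
Let $H$ be a $(\leq1)$-subdivision of $G$. Lemma~\ref{lem:subdiv} bounds $\pi(G)$ in terms of $\pi(H)$. For the other direction we repeat the argument of \cite[Lemma~9.1(a)]{NOW}. Take a non-repetitive colouring of $G$ and give all the division vertices one new colour. A repetitive path in $H$ would contain a vertex of $G$, since division vertices are pairwise non-adjacent. Omitting its division vertices would then leave a repetitive path in $G$. Hence $\pi(H)\leq\pi(G)+1$.
\end{proof}

\end{document}
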